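\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\op}{\operatorname}
\newcommand{\tr}{\op{tr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\rk}{\op{rk}}
\newcommand{\supp}{\op{supp}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\limw}{{\lim}_{\omega}\,}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\newcommand{\scal}[2]{\langle #1 \,|\, #2 \rangle}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\bint}{\Xint-}

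\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{questionA}{Question A}
\newtheorem*{questionB}{Question B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Plane Waves, Weyl's Laws, and Connes' Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl's laws of Birman-Solomyak for negative order pseudodifferential operators on vector bundles over closed manifolds. It uses the principal symbol calculus, Plancherel's formula, polynomial approximation, and dominated convergence. It needs no elliptic theory, no previously known Weyl's law, and no perturbation theory. We also give a short proof of the asymptotic additivity of eigenvalue sums, on which Ponge's spectral construction of Connes' integral rests. The strong form of Connes' trace theorem follows.
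\end{abstract}

\maketitle

\section{Introduction}
In noncommutative geometry, integrals are read off from the asymptotics of the eigenvalues of compact operators~\cite{Co:NCG}. The basic examples are pseudodifferential operators (\psidos) of negative order. Let $P$ be a classical \psido\ of order $-m<0$ acting on a Hermitian vector bundle $E$ over a closed Riemannian manifold $M^n$, and put $p=n/m$. Birman-Solomyak~\cite{BS:VLU, BS:SMJ} proved that the singular values of $P$ and, when $P=P^*$, its positive and negative eigenvalues obey the Weyl's laws
\begin{align}
 \lim_{j\to\infty} j^{\frac1p}\mu_j(P)
 &=\bigg[\frac{1}{n(2\pi)^{n}}\int_{S^*M}\tr_E\big[|\sigma(P)(x,\xi)|^p\big]\,dxd\xi\bigg]^{\frac1p},
 \label{eq:Weyl-mu}\\
 \lim_{j\to\infty} j^{\frac1p}\lambda^\pm_j(P)
 &=\bigg[\frac{1}{n(2\pi)^{n}}\int_{S^*M}\tr_E\big[\sigma(P)(x,\xi)_\pm^p\big]\,dxd\xi\bigg]^{\frac1p}.
 \label{eq:Weyl-pm}
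\end{align}
The principal symbol $\sigma(P)$ need not be invertible, and its eigenvalues may cross or change sign. Ponge~\cite{Po:JNCG} showed that the case $m=n$ strengthens Connes' trace theorem~\cite{Co:CMP}.

The original proof is technical, and it also covers rough and anisotropic symbols, which we do not consider. For classical \psidos\ a softer proof is given in~\cite[Theorem~6.1]{Po:JNCG}. There, inverses of elliptic operators are treated first, by means of complex powers, the meromorphic continuation of zeta functions, and Ikehara's theorem. The general case is then reached through the Birman-Koplienko-Solomyak inequality and the perturbation theory of Birman-Solomyak. A very recent proof~\cite{Po:NCG-approach} combines the Weyl's law for elliptic operators with the spectral asymptotics for spectral triples established in~\cite{Po:SC}. We refer to~\cite{FSZ} for a $C^*$-algebraic approach to singular value asymptotics on $\R^n$, and to~\cite{MXZ} for operator-valued symbols.

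Thus the proofs in~\cite{Po:JNCG, Po:NCG-approach} start from one Weyl's law and transfer it to $P$ by operator ideal techniques. Each of the two steps relies on substantial theorems. This suggests the following question.

\begin{questionA}
Do (\ref{eq:Weyl-mu})--(\ref{eq:Weyl-pm}) follow directly from the principal symbol calculus?
\end{questionA}

The main purpose of this paper is to show that they do (Theorem~\ref{thm:Weyl}). Suppose that $P=P^*$. By Plancherel's formula, the number of eigenvalues of $t^mP$ above $1$ is an integral over $\xi$ of the mass given to $(1,\infty)$ by the spectral measure of $t^mP$ in a localized plane wave $e^{itx\cdot\xi}v(x)$. As $t\to\infty$, the $k$-th moment of this measure is computed by the rule $\sigma(P^k)=\sigma(P)^k$. The moments determine the limit of the integrand, and a single even moment dominates it. Dominated convergence then gives~(\ref{eq:Weyl-pm}). Applying this to $P^*P$ gives~(\ref{eq:Weyl-mu}).

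Both tools are classical. Computing traces on plane waves or coherent states goes back at least to Berezin~\cite{Be} and Li-Yau~\cite{LY}; see~\cite{Fr, Ge} for short proofs of Weyl's laws in that tradition for operators of positive order. The method of moments is the usual route to Szeg\H{o} limit theorems, as in Kac-Murdock-Szeg\H{o}~\cite{KMS}; see Guillemin~\cite{Gu} and Widom~\cite{Wi} for Szeg\H{o} theorems for \psidos. Expectation values in plane waves also drive the proof of Connes' trace theorem by Kalton-Lord-Potapov-Sukochev~\cite{KLPS}. What seems to be new here is to apply the method of moments to $P$ one frequency at a time, and to integrate afterwards. The singularity of $\sigma(P)$ at $\xi=0$ then requires no cutoff, and $P$ is never replaced by another operator.

The paper~\cite{Po:JNCG} also gives a spectral construction of Connes' integral \cite[Theorem~2.17]{Po:JNCG}. Its difficulty lies in a result quoted from Lord-Sukochev-Zanin~\cite[Lemma~5.7.5]{LSZ}: for arbitrary operators $A$ and $B$ in the weak trace class,
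\begin{equation}
 \sum_{j<N}\lambda_j(A+B)=\sum_{j<N}\lambda_j(A)+\sum_{j<N}\lambda_j(B)+\op{O}(1).
 \label{eq:additivity}
\end{equation}
This result comes out of Kalton's work~\cite{Ka} on sums of commutators.

\begin{questionB}
Is there a short direct proof of~(\ref{eq:additivity})?
\end{questionB}

We answer this by comparing $\sum_{j<N}\lambda_j(A)$ with the trace of a best rank $N$ approximation of $A$. The comparison is Carath\'eodory's inequality for one $N\times N$ determinant (Lemma~\ref{lem:truncation}). Remark~\ref{rmk:credits} describes the earlier work closest to this argument.

Section~\ref{sec:Weyl} answers Question~A and can be read on its own. Section~\ref{sec:NCInt} answers Question~B and derives the spectral formula for Connes' integral. Section~\ref{sec:CTT} deduces the strong form of Connes' trace theorem~\cite[Theorem~6.4]{Po:JNCG}. All three theorems of~\cite{Po:JNCG} are thereby proved in full, and no result of that paper is used.

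\section{Weyl's Laws for \psidos\ of Negative Order}\label{sec:Weyl}
This section fixes notation, states the theorem of Birman-Solomyak, and proves it.

\subsection{Weyl operators}
Let $\sH$ be a separable infinite-dimensional Hilbert space, with inner product $\scal{\cdot}{\cdot}$ linear in the first variable. The singular values of a compact operator $A$ are written $\mu_0(A)\geq\mu_1(A)\geq\cdots$. For $p>0$, the weak Schatten class $\sL_{p,\infty}$ consists of the compact operators such that
\[
 \|A\|_{p,\infty}:=\sup_{j\geq 0}\,(j+1)^{\frac1p}\mu_j(A)<\infty .
\]
If $A=A^*$, we put $A_\pm=\frac12(|A|\pm A)$ and $\lambda_j^\pm(A)=\mu_j(A_\pm)$. For $\lambda>0$ we let
\[
 N^+(A;\lambda)=\#\{j;\ \lambda_j^+(A)>\lambda\}=\rk \one_{(\lambda,\infty)}(A).
\]

\begin{definition}[\cite{Po:JNCG}]
A selfadjoint $A\in\sL_{p,\infty}$ is a \emph{Weyl operator} when both sequences $j^{1/p}\lambda_j^\pm(A)$ converge. A general $A\in \sL_{p,\infty}$ is a Weyl operator when $\Re A=\frac12(A+A^*)$ and $\Im A=\frac1{2i}(A-A^*)$ are.
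\end{definition}

\subsection{The theorem of Birman-Solomyak}
Let $(M^n,g)$ be a closed Riemannian manifold and $E$ a Hermitian vector bundle over it. We write $\Psi^{-m}(M,E)$ for the space of classical \psidos\ of order $-m$. The principal symbol $\sigma(P)(x,\xi)\in\op{End}(E_x)$ of such an operator is positively homogeneous of degree $-m$ on $T^*M\setminus 0$. The Liouville measures of $T^*M$ and of the unit cosphere bundle $S^*M$ are related by
\begin{equation}
 \int_{T^*M}f\,dxd\xi=\int_{S^*M}\bigg(\int_0^\infty f(x,\rho\xi)\rho^{n-1}d\rho\bigg)dxd\xi .
 \label{eq:polar}
\end{equation}

\begin{theorem}[Birman-Solomyak~\cite{BS:VLU, BS:SMJ}; {\cite[Theorem~6.1]{Po:JNCG}}]\label{thm:Weyl}
Given a real number $m>0$, put $p=n/m$. For every $P\in\Psi^{-m}(M,E)$:
\begin{enumerate}
 \item both $P$ and $|P|$ belong to $\sL_{p,\infty}$ and are Weyl operators;
 \item the singular values of $P$ satisfy~(\ref{eq:Weyl-mu});
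 \item if $P=P^*$, its positive and negative eigenvalues satisfy~(\ref{eq:Weyl-pm}).
\end{enumerate}
\end{theorem}

We need only the following two textbook facts about \psidos\ (see, e.g.,~\cite[Chapter~I]{Sh}). Let $Q\in\Psi^{-d}(M,E)$ and $Q'\in\Psi^{-d'}(M,E)$ with $d,d'\geq0$.
\begin{enumerate}
 \item[(a)] $Q$ is bounded on $L_2(M,E)$, and compact if $d>0$. Moreover, $QQ'\in\Psi^{-d-d'}(M,E)$ and $Q^*\in\Psi^{-d}(M,E)$, with $\sigma(QQ')=\sigma(Q)\sigma(Q')$ and $\sigma(Q^*)=\sigma(Q)^*$.
 \item[(b)] If $v$ is a smooth section of $E$ with compact support in a coordinate chart, then, uniformly for $x\in\supp v$ and $\xi\in\R^n$ with $|\xi|\geq1$,
 \[
  e^{-ix\cdot\xi}Q\big(e^{ix\cdot\xi}v\big)(x)=\sigma(Q)(x,\xi)v(x)+\op{O}\big(|\xi|^{-d-1}\big).
 \]
\end{enumerate}
Fact (b) is essentially the definition of the principal symbol: its left-hand side is the full symbol, in the chart, of the operator $f\mapsto Q(fv)$.

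\subsection{Proof of Theorem~\ref{thm:Weyl}}
Cover $M$ by finitely many charts $U_\alpha$, each carrying a smooth orthonormal frame $(e_{\alpha,l})_l$ of $E$. Choose real functions $\chi_\alpha\in C_c^\infty(U_\alpha)$ with $\sum\chi_\alpha^2=1$. On $U_\alpha$ write the Riemannian measure as $\dvol=w_\alpha(x)^2dx$ with $w_\alpha>0$. For $a=(\alpha,l)$ and $\xi\in\R^n$, define smooth sections of $E$ by
\[
 v_a=\chi_\alpha w_\alpha^{-1}e_{\alpha,l},\qquad u_{a,\xi}=e^{ix\cdot\xi}v_a .
\]
Whenever the index $a=(\alpha,l)$ appears, $(x,\xi)$ refers to the coordinates of $T^*U_\alpha$.

\begin{lemma}\label{lem:waves}
The plane waves $u_{a,\xi}$ have the following properties.
\begin{enumerate}
 \item For every finite rank orthogonal projection $\Pi$ on $L_2(M,E)$,
 \begin{equation}
  \rk\Pi=(2\pi)^{-n}\sum_a\int_{\R^n}\scal{\Pi u_{a,\xi}}{u_{a,\xi}}\,d\xi .
  \label{eq:rank}
 \end{equation}
 \item For every $Q\in\Psi^{-d}(M,E)$, $d\geq0$, there is a constant $C_Q$ such that, for all $\xi\neq0$,
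 \begin{gather}
  \lim_{t\to\infty}t^d\scal{Qu_{a,t\xi}}{u_{a,t\xi}}=\int_{U_\alpha}\scal{\sigma(Q)(x,\xi)v_a(x)}{v_a(x)}\,\dvol(x),
  \label{eq:limit}\\
  \sup_{t>0}\,t^d\big|\scal{Qu_{a,t\xi}}{u_{a,t\xi}}\big|\leq C_Q|\xi|^{-d}.
  \label{eq:bound}
 \end{gather}
\end{enumerate}
\end{lemma}
\begin{proof}
For $f\in L_2(M,E)$, the function $\xi\mapsto\scal{f}{u_{a,\xi}}$ is the Fourier transform of the function $\chi_\alpha(x) w_\alpha(x)\scal{f(x)}{e_{\alpha,l}(x)}$. Plancherel's formula therefore gives
\[
 (2\pi)^{-n}\sum_a\int_{\R^n}|\scal{f}{u_{a,\xi}}|^2d\xi=\sum_\alpha\int_M\chi_\alpha^2|f|^2\,\dvol=\|f\|^2 .
\]
Summing over an orthonormal basis of the range of $\Pi$ yields~(\ref{eq:rank}). Fact (b) and the homogeneity of $\sigma(Q)$ give~(\ref{eq:limit}), and also the bound in~(\ref{eq:bound}) when $t|\xi|\geq1$. When $t|\xi|<1$ that bound holds with the constant $\|Q\|\|v_a\|^2$, because then $t^d\leq|\xi|^{-d}$.
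\end{proof}

The next lemma is the simplest case of the classical method of moments (see~\cite[\S30]{Bi}). We include a proof, since the supports of our measures will not be uniformly bounded.

\begin{lemma}\label{lem:moments}
Let $\nu^t$, $t>0$, and $\nu$ be finite positive measures on $\R$, each with compact support. Suppose that $\int s^kd\nu^t\to\int s^kd\nu$ as $t\to\infty$ for every integer $k\geq0$, and that $\nu(\{1\})=0$. Then $\nu^t((1,\infty))\to\nu((1,\infty))$.
\end{lemma}
\begin{proof}
Let $I$ be either $(1,\infty)$ or $(-\infty,1]$. Fix $\epsilon>0$, and $R>0$ with $\supp\nu\subset[-R,R]$. Since $\nu(\{1\})=0$, there is a continuous $f$ with $\one_I\leq f\leq1$ and $\int fd\nu\leq\nu(I)+\epsilon$. By Weierstrass' theorem there is a polynomial $q_0$ with $f\leq q_0\leq f+\epsilon$ on $[-3R,3R]$. For $k$ large, the polynomial
\[
 q(s)=q_0(s)+\Big(\frac{s}{2R}\Big)^{2k}
\]
satisfies $q\geq1$ for $|s|\geq3R$, and $q\leq f+2\epsilon$ for $|s|\leq R$. In particular $q\geq\one_I$ on all of $\R$, so
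\[
 \limsup_{t\to\infty}\nu^t(I)\leq\lim_{t\to\infty}\int q\,d\nu^t=\int q\,d\nu\leq\nu(I)+\epsilon+2\epsilon\,\nu(\R).
\]
Hence $\limsup\nu^t(I)\leq\nu(I)$ for both half-lines. As $\nu^t(\R)\to\nu(\R)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Weyl}]
Suppose first that $P=P^*$. For $t>0$ and $\xi\neq0$, define compactly supported positive Borel measures on $\R$, of total mass $\|v_a\|^2$, by
\[
 \nu^t_{a,\xi}(B)=\scal{\one_B(t^mP)u_{a,t\xi}}{u_{a,t\xi}},\qquad
 \nu_{a,\xi}(B)=\int_{U_\alpha}\scal{\one_B\big(\sigma(P)(x,\xi)\big)v_a(x)}{v_a(x)}\,\dvol(x).
\]
Apply~(\ref{eq:rank}) to $\Pi=\one_{(1,\infty)}(t^mP)$ and replace $\xi$ by $t\xi$. This gives the exact formula
\begin{equation}
 t^{-n}N^+(P;t^{-m})=(2\pi)^{-n}\sum_a\int_{\R^n}\nu^t_{a,\xi}\big((1,\infty)\big)\,d\xi .
 \label{eq:exact}
\end{equation}

\emph{The integrands converge almost everywhere.} By~(\ref{eq:limit}) for $Q=P^k$, whose principal symbol is $\sigma(P)^k$,
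\[
 \int s^kd\nu^t_{a,\xi}=t^{km}\scal{P^ku_{a,t\xi}}{u_{a,t\xi}}\longrightarrow\int s^kd\nu_{a,\xi},\qquad k=0,1,2,\ldots
\]
Lemma~\ref{lem:moments} shows that $\nu^t_{a,\xi}((1,\infty))\to\nu_{a,\xi}((1,\infty))$ outside the Borel set $\{\xi;\ \nu_{a,\xi}(\{1\})>0\}$. By homogeneity, $\nu_{a,\rho\xi}(\{1\})=\nu_{a,\xi}(\{\rho^m\})$ for $\rho>0$, and a finite measure has at most countably many atoms. So this set meets each ray from the origin in an at most countable set, and hence has measure zero.

\emph{The integrands are dominated.} Fix an integer $k$ with $2km>n$. Since $\one_{(1,\infty)}(s)\leq\min\{1,s^{2k}\}$, the bound~(\ref{eq:bound}) for $Q=P^{2k}$ gives
\[
 \nu^t_{a,\xi}\big((1,\infty)\big)\leq\min\big\{\|v_a\|^2,\ C_{P^{2k}}|\xi|^{-2km}\big\}.
\]
The right-hand side is integrable on $\R^n$ and does not depend on $t$.

We may thus let $t\to\infty$ under the integral in~(\ref{eq:exact}). Summing over $l$ produces the trace on $E_x$, and summing over $\alpha$ removes the factors $\chi_\alpha^2$. With $\lambda=t^{-m}$ we get
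\begin{align}
 c:=\lim_{\lambda\to0^+}\lambda^pN^+(P;\lambda)
 &=(2\pi)^{-n}\int_{T^*M}\tr_E\big[\one_{(1,\infty)}\big(\sigma(P)(x,\xi)\big)\big]\,dxd\xi \nonumber\\
 &=\frac1{n(2\pi)^{n}}\int_{S^*M}\tr_E\big[\sigma(P)(x,\xi)_+^p\big]\,dxd\xi .
 \label{eq:counting}
\end{align}
The last equality comes from~(\ref{eq:polar}): an eigenvalue $\kappa>0$ of $\sigma(P)$ at a point of $S^*M$ contributes $\int_0^{\kappa^{1/m}}\rho^{n-1}d\rho=\kappa^p/n$.

Now let $b>0$. We have $j^{1/p}\lambda_j^+(P)>b$ exactly when $N^+(P;bj^{-1/p})>j$. By~(\ref{eq:counting}), this holds for all large $j$ if $b^p<c$, and fails for all large $j$ if $b^p>c$. Hence $j^{1/p}\lambda_j^+(P)\to c^{1/p}$, including when $c=0$. The same result for $-P$ completes the proof of~(3).

For arbitrary $P$, apply (3) to $P^*P$. This operator has order $-2m$, principal symbol $|\sigma(P)|^2$, and eigenvalues $\mu_j(P)^2$, so we obtain~(2). In particular, $P\in\sL_{p,\infty}$ and $|P|$ is a Weyl operator. Finally, (3) applies to $\Re P$ and $\Im P$, which lie in $\Psi^{-m}(M,E)$. Thus $P$ is a Weyl operator, and (1) is proved.
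\end{proof}

\begin{remark}
The elliptic approximations in~\cite{Po:JNCG} serve to handle $|P|$ and $P_\pm$, which need not be \psidos. In the proof above the symbol calculus is applied only to polynomials in $P$ and $P^*$. The passage to other functions takes place at the level of scalar measures. For this reason ellipticity and eigenvalue crossings play no role.
\end{remark}

\section{Eigenvalue Sums and the NC Integral}\label{sec:NCInt}
We turn to Question~B and to the spectral formula for Connes' integral. This section uses only the notation of the previous one.

\subsection{Eigenvalue sequences and finite rank approximations}
An \emph{eigenvalue sequence} $(\lambda_j(A))_{j\geq0}$ of a compact operator $A$ lists its non-zero eigenvalues with algebraic multiplicity, in order of non-increasing modulus. A finite list is completed by zeros. We use three classical facts.
\begin{enumerate}
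 \item[(c)] Weyl's inequality $\prod_{k\leq j}|\lambda_k(A)|\leq\prod_{k\leq j}\mu_k(A)$ (see~\cite[\S II.3]{GK}).
 \item[(d)] If $T$ has finite rank, then $|\det(1+T)|\leq\prod_j(1+\mu_j(T))$ (see~\cite[Chapter~3]{Si}).
 \item[(e)] The Weinstein-Aronszajn formula (see~\cite[\S IV.6]{Kato} or~\cite[\S IV.3]{GK}). Let $A=R+F$, with $R$ compact and $F$ of finite rank. Then $\det(1-zF(1-zR)^{-1})$ is holomorphic for $|z|\|R\|<1$. Its zeros there, counted with multiplicity, are the numbers $\lambda_j(A)^{-1}$ such that $|\lambda_j(A)|>\|R\|$.
\end{enumerate}
For $A\in\sL_{1,\infty}$, fact (c) and the inequality $k!\geq(k/e)^k$ give
\begin{equation}
 |\lambda_j(A)|\leq\frac{e}{j+1}\|A\|_{1,\infty},\qquad j\geq 0.
 \label{eq:eig-bound}
\end{equation}

Let $F_N(A)$ be the sum of the first $N$ terms of a Schmidt expansion of $A$. It has rank at most $N$, its first $N$ singular values are those of $A$, and $\|A-F_N(A)\|=\mu_N(A)$.

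\begin{lemma}\label{lem:truncation}
For every $A\in\sL_{1,\infty}$, every eigenvalue sequence of $A$, and every $N\geq1$,
\[
 \Big|\sum_{j<N}\lambda_j(A)-\Tr F_N(A)\Big|\leq12\|A\|_{1,\infty}.
\]
\end{lemma}
\begin{proof}
We may assume that $\|A\|_{1,\infty}=1$. Put $F=F_N(A)$, $R=A-F$, $r=N/3$, and
\[
 D(z)=\det\big(1-zF(1-zR)^{-1}\big)=1-z\Tr F+\op{O}(z^2).
\]
For $|z|\leq r$ we have $\|zR\|<1/3$, hence $\|z(1-zR)^{-1}\|\leq N$. So (d) gives
\[
 |D(z)|\leq\prod_{j=1}^N\Big(1+\frac Nj\Big)=\binom{2N}{N}\leq4^N,\qquad |z|\leq r.
\]

Let $K$ be the number of indices $j$ with $|\lambda_j(A)|>1/r$. By~(\ref{eq:eig-bound}) we have $K\leq N$. By~(e), the zeros of $D$ in the disk $|z|<r$ are $z_j=\lambda_j(A)^{-1}$, $j<K$. Remove them by setting
\[
 G(z)=D(z)\prod_{j<K}\frac{r^2-\bar z_jz}{r(z-z_j)} .
\]
Each factor of the product has modulus $1$ on $|z|=r$, and modulus greater than $1$ at $z=0$. Thus $|G|\leq4^N$ on the disk, and $|G(0)|\geq1$. As $G$ has no zeros for $|z|<r$, we can define there a holomorphic function $h=N\log4-\log G$. It satisfies $\Re h\geq0$ and $\Re h(0)\leq N\log4$. The formula $h'(0)=(\pi\rho)^{-1}\int_0^{2\pi}e^{-i\theta}\Re h(\rho e^{i\theta})\,d\theta$, valid for $0<\rho<r$, then yields Carath\'eodory's inequality
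\[
 |h'(0)|\leq\frac2r\Re h(0)\leq6\log4 .
\]
On the other hand, logarithmic differentiation of $G$ gives $h'(0)=\Tr F-\sum_{j<K}(z_j^{-1}-r^{-2}\bar z_j)$. That is,
\[
 \sum_{j<N}\lambda_j(A)-\Tr F=-h'(0)+\sum_{j<K}\frac{\bar z_j}{r^2}+\sum_{K\leq j<N}\lambda_j(A).
\]
The last two sums have $N$ terms in total, each of modulus at most $1/r=3/N$. The left-hand side therefore has modulus at most $6\log4+3<12$.
\end{proof}

\begin{corollary}[{\cite[Lemma~5.7.5]{LSZ}}]\label{cor:additivity}
The relation~(\ref{eq:additivity}) holds for all $A,B\in\sL_{1,\infty}$ and all choices of eigenvalue sequences.
\end{corollary}
\begin{proof}
The operator $F_N(A+B)-F_N(A)-F_N(B)$ has rank at most $3N$. Its norm is at most $\mu_N(A+B)+\mu_N(A)+\mu_N(B)=\op{O}(1/N)$. So its trace is $\op{O}(1)$, and Lemma~\ref{lem:truncation} gives the result.
\end{proof}

\begin{remark}\label{rmk:credits}
The use of function theory to control eigenvalue sums of non-normal operators follows Kalton~\cite{Ka}. Ara\'ujo-Pellegrino-Raposo-Santos~\cite{APRS} recently obtained the sum $\sum(z_j^{-1}-r^{-2}\bar z_j)$ as a Fourier coefficient of the logarithm of the modulus of a regularized determinant. They deduce additivity up to $\op{o}(\log N)$, in the more general setting of Banach spaces, by showing that certain ultralimits are harmonic along the pencil $A+zB$. Building traces from finite rank approximations is an idea of Pietsch (see~\cite{Pi}); the spectrality of such traces is studied in~\cite{NPS}. Perturbation determinants are also a standard tool for counting eigenvalues (see~\cite{Ha}). Lemma~\ref{lem:truncation} combines these ideas. The determinant is finite-dimensional and the operator is fixed, so additivity reduces to that of the matrix trace.
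\end{remark}

\subsection{Measurable operators and Tauberian operators}
An \emph{extended limit} $\lim_\omega$ is a state on $\ell_\infty$ that vanishes on null sequences. For $A\in\sL_{1,\infty}$ put
\[
 \tau_N(A)=\frac1{\log N}\sum_{j<N}\lambda_j(A)\quad(N\geq2),\qquad \Tr_\omega(A)=\limw\tau_N(A).
\]
The sequence $\tau_N(A)$ is bounded by~(\ref{eq:eig-bound}). By Lemma~\ref{lem:truncation}, changing the eigenvalue sequence changes it by a null sequence, so $\Tr_\omega(A)$ is well defined. The operator $A$ is \emph{measurable} if $\Tr_\omega(A)$ is the same for all extended limits; this number is then Connes' integral $\bint A$. It is \emph{Tauberian} if $\tau_N(A)$ converges. A \emph{trace} on $\sL_{1,\infty}$ is a linear functional $\varphi$ such that $\varphi(TA)=\varphi(AT)$ for all $A\in\sL_{1,\infty}$ and all bounded~$T$.

\begin{theorem}[{\cite{LSZ}; \cite[Proposition~2.10 and Theorem~2.17]{Po:JNCG}}]\label{thm:Tauberian}
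Each $\Tr_\omega$ is a positive trace on $\sL_{1,\infty}$. The measurable operators are exactly the Tauberian operators, and for these
\[
 \bint A=\lim_{N\to\infty}\frac1{\log N}\sum_{j<N}\lambda_j(A).
\]
\end{theorem}
\begin{proof}
Corollary~\ref{cor:additivity} gives $\tau_N(A+B)=\tau_N(A)+\tau_N(B)+\op{o}(1)$. Modulo null sequences, $\tau_N$ is also homogeneous, positive, and invariant under unitary conjugation. Hence $\Tr_\omega$ is linear and positive, and $\Tr_\omega(UA)=\Tr_\omega(AU)$ for unitary $U$. The unitaries span the bounded operators, so $\Tr_\omega$ is a trace.

If $\tau_N(A)\to L$, then $\Tr_\omega(A)=L$ for every $\omega$. Conversely, each cluster value of $(\tau_N(A))$ equals some $\Tr_\omega(A)$, because passing to a fixed subsequence and then applying an extended limit is again an extended limit. So if $A$ is measurable, the bounded sequence $(\tau_N(A))$ has $\bint A$ as its only cluster value, and converges to it.
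\end{proof}

\begin{remark}
For $A\geq0$ we have $\lambda_j(A)=\mu_j(A)$, and the positive operators span $\sL_{1,\infty}$. Thus $\Tr_\omega$ is the usual Dixmier trace, defined by singular values and extended by linearity. The first paragraph of the proof also shows, without any extended limit, that the Tauberian operators form a subspace on which $\lim\tau_N$ is linear and positive. This subspace contains the commutators $TA-AT$, and $\lim\tau_N$ vanishes on them.
\end{remark}

\section{Strong Measurability and Connes' Trace Theorem}\label{sec:CTT}
It remains to pass from the Weyl's laws with $p=1$ to the values of traces. Fix an orthonormal basis $(\zeta_j)_{j\geq0}$ of $\sH$ and define $T_0$ by $T_0\zeta_j=(j+1)^{-1}\zeta_j$. A trace $\varphi$ is \emph{normalized} if $\varphi(T_0)=1$. An operator in $\sL_{1,\infty}$ is \emph{strongly measurable} if all positive normalized traces agree on it. These traces include every $\Tr_\omega$, so the common value is Connes' integral.

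\begin{lemma}[{cf.~\cite[\S5]{Po:JNCG}}]\label{lem:strong}
Let $A\geq0$ be compact, with $j\lambda_j(A)\to L<\infty$. Then $\varphi(A)=L$ for every positive normalized trace $\varphi$.
\end{lemma}
\begin{proof}
Write $A=\sum_{j\geq0}\lambda_j(A)\pi_j$, where the $\pi_j$ are mutually orthogonal rank one projections, and put $T=\sum(j+1)^{-1}\pi_j$. Then $T=VT_0V^*$ for an isometry $V$, so $\varphi(T)=1$. The $\pi_j$ are unitarily equivalent, so they have a common trace $\gamma\geq0$. Positivity gives $\gamma\sum_{j<N}(j+1)^{-1}\leq1$ for all $N$, whence $\gamma=0$. Given $\epsilon>0$, there are $C$ and $N$ such that $\pm(A-LT)\leq\epsilon T+C\sum_{j<N}\pi_j$. Therefore $|\varphi(A)-L|\leq\epsilon$.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.4]{Po:JNCG}; see also~\cite{Co:CMP, KLPS}}]
Let $P\in\Psi^{-n}(M,E)$. Then $P$ and $|P|$ are strongly measurable Weyl operators in $\sL_{1,\infty}$, and
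\begin{gather*}
 \bint P=\frac1{n(2\pi)^n}\int_{S^*M}\tr_E\big[\sigma(P)(x,\xi)\big]\,dxd\xi,\\
 \bint|P|=\lim_{j\to\infty}j\mu_j(P)=\frac1{n(2\pi)^n}\int_{S^*M}\tr_E\big[|\sigma(P)(x,\xi)|\big]\,dxd\xi .
\end{gather*}
If $P=P^*$, then~(\ref{eq:Weyl-pm}) holds with $p=1$.
\end{theorem}
\begin{proof}
The assertions about Weyl operators and asymptotics are Theorem~\ref{thm:Weyl} for $m=n$. By that theorem, Lemma~\ref{lem:strong} applies to $|P|$, to $(\Re P)_\pm$, and to $(\Im P)_\pm$. This settles the case of $|P|$. For $P$ we use the linearity of traces, the decomposition
\[
 P=(\Re P)_+-(\Re P)_-+i(\Im P)_+-i(\Im P)_-,
\]
and the same decomposition of the matrix $\sigma(P)(x,\xi)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APRS} G.~Ara\'ujo, D.~Pellegrino, A.~Raposo Jr., J.~Santos, \emph{Pietsch's favourite problem on singular traces}, arXiv:2611.34559.

\bibitem{Be} F.A.~Berezin, \emph{Covariant and contravariant symbols of operators}, Math. USSR Izv. \textbf{6} (1972), 1117--1151.

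\bibitem{Bi} P.~Billingsley, \emph{Probability and measure}, 3rd ed., Wiley, 1995.

\bibitem{BS:VLU} M.Sh.~Birman, M.Z.~Solomyak, \emph{Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols, I, II}, Vestnik Leningrad. Univ. (1977), no.~13, 13--21; (1979), no.~13, 5--10.

\bibitem{BS:SMJ} M.Sh.~Birman, M.Z.~Solomyak, \emph{Asymptotics of the spectrum of variational problems on solutions of elliptic equations}, Siberian Math. J. \textbf{20} (1979), 1--15.

\bibitem{Co:CMP} A.~Connes, \emph{The action functional in non-commutative geometry}, Comm. Math. Phys. \textbf{117} (1988), 673--683.

\bibitem{Co:NCG} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{Fr} R.L.~Frank, \emph{Weyl's law under minimal assumptions}, arXiv:2202.00323.

\bibitem{FSZ} R.L.~Frank, F.~Sukochev, D.~Zanin, \emph{Asymptotics of singular values for quantum derivatives}, arXiv:2209.12559.

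\bibitem{Ge} L.~Geisinger, \emph{A short proof of Weyl's law for fractional differential operators}, arXiv:1309.1867.

\bibitem{GK} I.C.~Gohberg, M.G.~Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{Gu} V.~Guillemin, \emph{Some classical theorems in spectral theory revisited}, in: Seminar on singularities of solutions of linear partial differential equations, Ann. of Math. Stud. \textbf{91}, Princeton Univ. Press, 1979.

\bibitem{Ha} M.~Hansmann, \emph{Perturbation determinants in Banach spaces -- with an application to eigenvalue estimates for perturbed operators}, arXiv:1507.06816.

\bibitem{KMS} M.~Kac, W.L.~Murdock, G.~Szeg\H{o}, \emph{On the eigen-values of certain Hermitian forms}, J. Rational Mech. Anal. \textbf{2} (1953), 767--800.

\bibitem{Ka} N.J.~Kalton, \emph{Spectral characterization of sums of commutators I}, J. Reine Angew. Math. \textbf{504} (1998), 115--125.

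\bibitem{KLPS} N.~Kalton, S.~Lord, D.~Potapov, F.~Sukochev, \emph{Traces of compact operators and the noncommutative residue}, Adv. Math. \textbf{235} (2013), 1--55.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LY} P.~Li, S.-T.~Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}, Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem{LSZ} S.~Lord, F.~Sukochev, D.~Zanin, \emph{Singular traces: theory and applications}, 1st ed., de Gruyter, 2012.

\bibitem{MXZ} E.~McDonald, X.~Xiong, X.~Zhang, \emph{Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators}, arXiv:2605.19239.

\bibitem{NPS} D.~N\'u\~nez-Alarc\'on, D.M.~Pellegrino, D.M.~Serrano-Rodr\'iguez, \emph{Spectral traces and tracelessness on Banach space operator ideals}, arXiv:2612.00470.

\bibitem{Pi} A.~Pietsch, \emph{Traces of operators and their history}, Acta Comment. Univ. Tartu. Math. \textbf{18} (2014), 51--64.

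\bibitem{Po:JNCG} R.~Ponge, \emph{Connes' integration and Weyl's laws}, J. Noncommut. Geom. \textbf{17} (2023), 719--767; arXiv:2107.01242. Numbering refers to the arXiv version of July 2021.

\bibitem{Po:SC} R.~Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results}, arXiv:2604.15008.

\bibitem{Po:NCG-approach} R.~Ponge, \emph{A noncommutative geometric approach to Birman-Solomyak's Weyl laws, with applications to Connes' trace theorem}, arXiv:2612.02054.

\bibitem{Sh} M.A.~Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem{Si} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Wi} H.~Widom, \emph{Szeg\H{o}'s theorem and a complete symbolic calculus for pseudo-differential operators}, in: Seminar on singularities of solutions of linear partial differential equations, Ann. of Math. Stud. \textbf{91}, Princeton Univ. Press, 1979.

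\end{thebibliography}

\end{document}
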